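# A short proof of the Dasbach–Tsvietkova volume bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasbach and Tsvietkova bounded the volume of a hyperbolic alternating link in terms of the numbers of twists with one, two, three, and at least four crossings. We prove their bound, for every diagram of every hyperbolic link, without augmented links or Dehn filling. The volume is a signed sum of volumes of tetrahedra, four for each crossing. Along a twist of any length, the five-term relation makes this sum telescope to ten terms.

## 1. Introduction

Let $D$ be a diagram of a hyperbolic link $K\subset S^3$. A *twist* is a maximal row of bigon faces, or a crossing adjacent to no bigon. Let $t_i$ be the number of twists with exactly $i$ crossings, $g_i$ the number with at least $i$ crossings, and $t=g_1$. Let $v_3$ be the volume of the regular ideal tetrahedron.

**Theorem.** *For every diagram of a hyperbolic link $K$,*
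$$\operatorname{Vol}(S^3\setminus K)\le(4t_1+6t_2+8t_3+10g_4-a)\,v_3,$$
*where $a=10$ if $g_4>0$, $a=8$ if $g_4=0$ and $t_3>0$, and $a=6$ otherwise.*

### Previous results

Lackenby bounded the volume linearly in $t$, and Agol and D. Thurston improved his bound to $10(t-1)v_3$ [11]. Dasbach and Tsvietkova [6, Theorem 2.3] proved the theorem above for alternating links, with $7$ in place of $8$. They add a crossing circle around each long twist, decompose the new complement into polyhedra, triangulate it, and collapse two vertices. To compare the new link with $K$ they use three theorems:

- augmented alternating links are hyperbolic [2];
- Dehn filling decreases volume [14, Theorem 6.5.6];
- regluing along a thrice-punctured sphere preserves volume [1].

They later extended the bound to all non-split links, using simplicial volume and an analysis of torus decompositions [7].

Adams [3] obtained better constants for reduced, twist-reduced alternating diagrams, with a few exclusions. His proof uses bipyramids, the same three theorems, and a case analysis of collapses. Egorov and Vesnin [8] proved the bound $10(t-1.4)v_3$ for $t>8$. We do not reprove these two numerical refinements.

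### What is new

The contribution is the proof. It takes place in the hyperbolic structure of $K$ itself and uses none of the three theorems above, nor simplicial volume. Two short computations replace the geometric constructions:

- Lemma 2 shows that any twist contributes at most $10v_3$. It replaces augmentation.
- Lemma 3 lets us make any one twist contribute zero. It replaces collapsing.

The diagram need not be alternating, prime or reduced. The improvement of $7$ to $8$ is a by-product; for the diagrams treated in [3] it also follows from Adams's bound.

The starting formula, Proposition 1, is not new. It is due to Inoue [9] for knots; see Inoue–Kabaya [10] for links and Weeks [15] for the underlying decomposition. We include a full proof. It is the usual straightening argument, on which the earlier proofs also rely when they bound volume by counting tetrahedra.

### Standard facts

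For points of $\mathbb H^3\cup\partial\mathbb H^3$, let $[p_0,p_1,p_2,p_3]$ be the signed volume of the geodesic tetrahedron they span. It is alternating, so it vanishes when two points coincide. It is invariant under orientation-preserving isometries, and its absolute value is at most $v_3$ [13]. Coning the four faces to any point $z$ gives the *five-term relation*
$$[p_0,p_1,p_2,p_3]=[z,p_1,p_2,p_3]+[p_0,z,p_2,p_3]+[p_0,p_1,z,p_3]+[p_0,p_1,p_2,z].\tag{1}$$

Since $K$ is hyperbolic, $D$ is connected and has at least four crossings. Its twists partition its crossings: two bigons sharing an edge would exhibit a split component or a Hopf summand, and a closed row of bigons would make $K$ a closed 2-braid.

## 2. The volume as a sum over crossings

Write $M=S^3\setminus K=\mathbb H^3/\Gamma$. View $S^3$ as the suspension of the projection sphere $S^2$, with poles $N$ and $S$, and view $D$ as a 4-valent graph in $S^2$. Arrange that $K$ meets $S^2$ exactly in the midpoints $m_e$ of the edges $e$, with overstrands slightly above $S^2$ and understrands slightly below.

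Fix lifts $\tilde N,\tilde S\in\mathbb H^3$ of the poles, and label the edges $e$ and faces $f$ as follows.

- The vertical arc from $N$ to $m_e$, lifted from $\tilde N$, ends at a parabolic fixed point $x_e$.
- The vertical arc from $S$ to $m_e$, lifted from $\tilde S$, ends at a parabolic fixed point $y_e$.
- A vertical arc from $N$ to $S$ through $f$, lifted from $\tilde N$, ends at $h_f\tilde S$ for a unique $h_f\in\Gamma$.

Sliding the arc through $f$ towards $m_e$ gives
$$x_e=h_f\,y_e\qquad\text{whenever $e$ borders $f$.}\tag{2}$$

At a crossing, list the edges clockwise as $e_1,\dots,e_4$, with $e_1,e_3$ on the overstrand. Let $f_j$ be the face between $e_j$ and $e_{j+1}$, with indices mod 4. Abbreviate their labels to $x_j,y_j,h_j$. Then
$$x_1=x_3,\qquad y_2=y_4,\qquad h_4h_1^{-1}=h_3h_2^{-1}.\tag{3}$$
The first two equations come from sliding an arc along the overstrand or the understrand. The third is the relation of the Dehn presentation: both sides are the same meridian of the overstrand, based at $N$.

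Now choose any two points $u,d\in\mathbb H^3\cup\partial\mathbb H^3$. For a crossing $X$ labelled as above, put
$$C_f(e,e')=[u,\,h_fd,\,x_e,\,x_{e'}],\qquad V(X)=\sum_{j=1}^4C_{f_j}(e_j,e_{j+1}).$$
Thus $V(X)$ has one term for each of the four corners at $X$.

**Proposition 1.** *With a suitable orientation of $M$, for all $u$ and $d$,*
$$\operatorname{Vol}(M)=\sum_X V(X).$$

*Proof.* **Triangulation.** Cut off each corner of each face by an arc joining the midpoints of its two edges. This divides $S^2$ into a polygon in each face and a square around each crossing. Suspending divides $S^3$ into bipyramids.

Cut the bipyramid over each polygon into tetrahedra around its axis $NS$. This gives one tetrahedron $(N,S,m_{e_j},m_{e_{j+1}})$ for each corner. These vertex orders all define the same orientation of $S^3$, which is the one we use.

Cut the bipyramid over each square into five tetrahedra. The middle one has the overstrand $m_{e_1}m_{e_3}$ as its top edge and the understrand $m_{e_2}m_{e_4}$ as its bottom edge. The others are the cones from $N$ on its two upper faces and from $S$ on its two lower faces. Each of the five has an edge in $K$.

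We now have a triangulation of $S^3$, with self-identifications allowed, in which $K$ is a union of edges.

**Straightening.** Let $\mathbb H^*$ be $\mathbb H^3$ together with the parabolic fixed points of $\Gamma$, with horoballs giving their basic neighbourhoods. The identity of $M$ extends to a map $q:S^3\to\mathbb H^*/\Gamma$ that collapses each component of $K$ to a point. Regard each tetrahedron $\Delta$ as a standard simplex mapped into $S^3$. The part of $\Delta$ off $K$ is convex, so $q$ lifts to a continuous map $\tilde q:\Delta\to\mathbb H^*$. The lift is unique up to $\Gamma$ and is constant on each edge in $K$.

Suppose first that $u,d\in\mathbb H^3$. Use the hyperboloid model, and represent the parabolic points equivariantly by light-like vectors. This is possible because their stabilisers are parabolic. According as $\tilde q$ sends the $i$th vertex of $\Delta$ to $\gamma\tilde N$, to $\gamma\tilde S$ (with $\gamma\in\Gamma$), or to a parabolic point $x$, let $p_i$ be $\gamma u$, $\gamma d$, or $x$. For $p\in\Delta$ with barycentric coordinates $\lambda_i$, let $\tilde q_s(p)$ be the point represented by the vector
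$$(1-s)\,\tilde q(p)+s\sum_i\lambda_ip_i,\qquad 0\le s\le1.$$

We check continuity. On the convex hull of a compact subset of $\mathbb H^3$ and finitely many parabolic points, the topology of $\mathbb H^*$ agrees with that of the closed ball. So $\tilde q_1$ is continuous, and the homotopy is continuous off $K$. On $K$ it is stationary. It is continuous there because $\tilde q_s(p)$ always lies on the segment from $\tilde q_0(p)$ to $\tilde q_1(p)$, and horoballs are convex.

The construction commutes with $\Gamma$ and with restriction to faces. It therefore descends to a homotopy from $q$ to a map $q_1$ that is straight on each tetrahedron. Like $q$, the map $q_1$ has degree one. Hence the straight tetrahedra cover almost every point of $M$ with total signed multiplicity one. Integrating over $M$ shows that their signed volumes sum to $\operatorname{Vol}(M)$.

A tetrahedron with an edge in $K$ has two equal vertices after straightening, so it contributes zero. A corner tetrahedron contributes $C_{f_j}(e_j,e_{j+1})$, by the definition of the labels. This proves the formula for $u,d\in\mathbb H^3$.

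**Ideal points.** Let $u$ run along a geodesic ray to an ideal point. Each tetrahedron stays in the convex hull of five fixed points, which has finite volume. So the formula passes to the limit by dominated convergence. Then do the same for $d$. ∎

## 3. Two cancellations

Every element of $\Gamma$ fixes a point of $\partial\mathbb H^3$. Applying this to $h_L^{-1}h_R$, we see that for any two faces $L,R$ there are ideal points $w,z$ with
$$h_Lw=h_Rw=z.\tag{4}$$

For a twist $T$, let $V(T)$ be the sum of $V(X)$ over its crossings.

**Lemma 2.** *If $T$ has $n$ crossings, then $|V(T)|\le\min(2n+2,\,10)\,v_3$ for all $u$ and $d$.*

*Proof.* Draw $T$ vertically, with the face $L$ on its left and the face $R$ on its right. Number its crossings $1,\dots,n$ upwards. Name the edges and faces at the $i$th crossing as follows; they need not be distinct.
$$\begin{matrix} l_i&F_i&r_i\\ L&\times&R\\ l_{i-1}&F_{i-1}&r_{i-1}\end{matrix}$$

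Put $E_i=C_{F_i}(l_i,r_i)$. The top and bottom corners at the $i$th crossing contribute $E_i-E_{i-1}$, so
$$V(T)=E_n-E_0+\sum_{i=1}^n\big(C_L(l_{i-1},l_i)+C_R(r_i,r_{i-1})\big).\tag{5}$$
This is a sum of $2n+2$ signed volumes of tetrahedra, which gives the first bound.

For the second, choose $w,z$ as in (4) and put
$$\varphi(e,e')=[u,z,x_e,x_{e'}]+[w,d,y_e,y_{e'}],\qquad \psi_f(e)=[u,h_fd,z,x_e].$$
Let $e,e'$ border $f\in\{L,R\}$. By (2) and (4), $h_f$ carries $(w,d,y_e,y_{e'})$ to $(z,h_fd,x_e,x_{e'})$. So the five-term relation (1) reads
$$C_f(e,e')=\varphi(e,e')+\psi_f(e')-\psi_f(e).\tag{6}$$

At any crossing, $\sum_j\varphi(e_j,e_{j+1})=0$. Indeed, the four $x$-terms cancel in pairs because $x_1=x_3$, and the four $y$-terms cancel in pairs because $y_2=y_4$. Since $\varphi$ is antisymmetric, at the $i$th crossing of $T$ this says
$$\varphi(l_{i-1},l_i)+\varphi(r_i,r_{i-1})=\varphi(l_{i-1},r_{i-1})-\varphi(l_i,r_i).\tag{7}$$

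Substitute (6) and then (7) into (5). The sum telescopes:
$$\begin{aligned}V(T)={}&E_n-E_0\\&+\varphi(l_0,r_0)-\varphi(l_n,r_n)\\&+\psi_L(l_n)-\psi_L(l_0)+\psi_R(r_0)-\psi_R(r_n).\end{aligned}$$
This is a sum of $2+4+4=10$ signed volumes of tetrahedra. ∎

**Lemma 3.** *If $h_fd=u$ for two opposite faces $f$ at a crossing $X$, then $V(X)=0$.*

*Proof.* The terms of those two corners vanish, since each has a repeated vertex. We show that the other two cancel. Let $\mu=h_4h_1^{-1}=h_3h_2^{-1}$. By (2) and (3),
$$\mu x_1=h_4y_1=x_1=x_3,\qquad \mu x_2=h_4y_2=h_4y_4=x_4.$$

- If $h_1d=h_3d=u$, then $\mu$ carries $(u,h_2d,x_2,x_3)$ to $(h_4d,u,x_4,x_1)$. So the terms of $f_2$ and $f_4$ cancel.
- If $h_2d=h_4d=u$, then $\mu$ carries $(u,h_1d,x_1,x_2)$ to $(h_3d,u,x_3,x_4)$. So the terms of $f_1$ and $f_3$ cancel. ∎

## 4. Proof of the theorem

Give a twist $T$ with $n$ crossings the weight $\omega(T)=\min(2n+2,10)$. The total weight of the twists is $4t_1+6t_2+8t_3+10g_4$.

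Let $T_0$ be a longest twist, with side faces $L,R$. By (4) we may choose $u,d$ with $h_Ld=h_Rd=u$. The faces $L,R$ are opposite at every crossing of $T_0$, so $V(T_0)=0$ by Lemma 3. Proposition 1 and Lemma 2 give
$$\operatorname{Vol}(M)\le v_3\sum_{T\ne T_0}\omega(T).\tag{8}$$
If $T_0$ has at least two crossings, then $\omega(T_0)=a$, and (8) is the theorem.

Otherwise $D$ has exactly $t_1\ge4$ crossings. It has $4t_1$ corners and, by Euler's formula, $t_1+2$ faces. The two faces with the most corners therefore have at least $8t_1/(t_1+2)>5$ corners together. Take these two faces as $L,R$ instead, and again choose $u,d$ with $h_Ld=h_Rd=u$. At least six of the $4t_1$ terms in Proposition 1 now have a repeated vertex, so $\operatorname{Vol}(M)\le(4t_1-6)v_3$. ∎

**Remark.** The choice of $z$ is suggested by the construction of Agol and Thurston [11]. The element $h_Lh_R^{-1}$ is represented by the crossing circle that they drill out, and its fixed point $z$ stands in for their new cusp. Taking $u=z$ imitates their final collapse. Because the volumes are signed, the circle never has to be drilled, and the tetrahedra need not be embedded or nondegenerate.

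## 5. The colored Jones bound

The reformulation [6, Theorem 3.3] follows at once from (8). Let $K$ be a prime, non-split, alternating, non-torus link. It is hyperbolic by [12]. Write its colored Jones polynomial as
$$J_K(n)=\pm(q^{k_n}-b_nq^{k_n-1}+c_nq^{k_n-2})+\dots\pm(\gamma_nq^{j_n+2}-\beta_nq^{j_n+1}+q^{j_n}).$$
For a reduced, twist-reduced alternating diagram, the coefficient formulas of Dasbach and Lin [4, 5] give
$$B:=b_2+\beta_2=t,\qquad Q:=(c_2+\gamma_2)-(c_3+\gamma_3)=t+g_2.$$
Hence $6Q-2B=4t_1+10g_2$, and $Q\ne B$ exactly when $g_2>0$. In (8), bound each weight by $4$ for a single crossing and by $10$ otherwise. This yields
$$\operatorname{Vol}(S^3\setminus K)\le(6Q-2B-a')\,v_3\le10(B-1)\,v_3,$$
where $a'=10$ if $Q\neq B$ and $a'=4$ otherwise.

## References

1. C. Adams, *Thrice-punctured spheres in hyperbolic 3-manifolds*, Trans. Amer. Math. Soc. 287 (1985).
2. C. Adams, *Augmented alternating link complements are hyperbolic*, in London Math. Soc. Lecture Note Ser. 112 (1986).
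3. C. Adams, *Bipyramids and bounds on volumes of hyperbolic links*, Topology Appl. 222 (2017); arXiv:1511.02372.
4. O. Dasbach and X.-S. Lin, *On the head and the tail of the colored Jones polynomial*, Compos. Math. 142 (2006).
5. O. Dasbach and X.-S. Lin, *A volume-ish theorem for the Jones polynomial of alternating knots*, Pacific J. Math. 231 (2007); arXiv:math/0403448.
6. O. Dasbach and A. Tsvietkova, *A refined upper bound for the hyperbolic volume of alternating links and the colored Jones polynomial*, Math. Res. Lett. 22 (2015); arXiv:1310.0788.
7. O. Dasbach and A. Tsvietkova, *Simplicial volume of links from link diagrams*, Math. Proc. Cambridge Philos. Soc. 166 (2019); arXiv:1512.08316.
8. A. Egorov and A. Vesnin, *Upper bounds for volumes of generalized hyperbolic polyhedra and hyperbolic links*, arXiv:2307.04543.
9. A. Inoue, *Quandle and hyperbolic volume*, Topology Appl. 157 (2010); arXiv:0812.0425.
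10. A. Inoue and Y. Kabaya, *Quandle homology and complex volume*, Geom. Dedicata 171 (2014); arXiv:1012.2923.
11. M. Lackenby, *The volume of hyperbolic alternating link complements*, with an appendix by I. Agol and D. Thurston, Proc. London Math. Soc. 88 (2004); arXiv:math/0012185.
12. W. Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984).
13. J. Milnor, *Hyperbolic geometry: the first 150 years*, Bull. Amer. Math. Soc. 6 (1982).
14. W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1980.
15. J. Weeks, *Computation of hyperbolic structures in knot theory*, in Handbook of Knot Theory, Elsevier, 2005.
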